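\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title[A short proof of Solecki's classification]{A short proof of Solecki's
classification of\\ unitary representations of $L^0(\mu,\T)$ and $C(M,\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Solecki classified the unitary representations of the group of circle-valued
measurable functions, and of the group of circle-valued continuous functions on
a zero-dimensional compact metrizable space. We prove both theorems, existence
and uniqueness, by one short argument. An average over a small box in a finite
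dimensional torus replaces the lifting, structure, and factorization theorems
for linear operators on which the original proofs rest.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about two abelian Polish groups. The first, $L^0(\mu,\T)$,
consists of the classes of measurable functions from a standard probability
space $(X,\mu)$ to the circle $\T$, and is topologized by convergence in
measure. The second, $C(M,\T)$, consists of the continuous functions from a
zero-dimensional compact metrizable space $M$ to $\T$, and is topologized by
uniform convergence. Solecki \cite{So} proved that every unitary representation
of either group is, in an essentially unique way, a countable direct sum of
representations in which $f$ acts as multiplication by
$f(x_1)^{k_1}\cdots f(x_r)^{k_r}$. The theorem for $L^0(\mu,\T)$ was later used
in the study of generic measure preserving transformations \cite{So2} and of
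Koopman representations \cite{MS}.

The proofs in \cite{So} are the only ones we know of, and they go through linear
spaces. The representation is diagonalized and then lifted, by a result of Herer
and Christensen \cite{HC}, to a linear operator into a space of real measurable
functions. For $L^0(\mu,\T)$, this operator is expanded by Kwapie\'n's theorem
\cite{Kw}, and the coefficients of the expansion are regrouped and shown to be
integers. The case of $C(M,\T)$ is reduced to that of $L^0(\mu,\T)$ by three
factorization theorems followed by theorems of Grothendieck and Pietsch.

Our aim is to prove both classifications, Theorems~\ref{T:L} and \ref{T:C}
below, with none of these tools. We restrict the representation to tori of step
functions, where the exponents are integers from the outset. By Kolmogorov's
extension theorem, the Fourier coefficients of a matrix coefficient on these
tori define a random, finitely additive, integer-valued set function. The one
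estimate of the paper, inequality \eqref{E:key}, shows that this set function is
almost surely a finite sum $k_1\delta_{x_1}+\cdots+k_r\delta_{x_r}$. The
estimate needs continuity only with respect to uniform convergence, so it serves
both groups. What remains is to count multiplicities, which we do directly.

Several of the ideas have precedents. Constructing a measure on a large dual and
then locating its support by averaging its Fourier transform near the identity
is the method of L\'evy's truncation inequality and of Minlos's theorem
\cite{Mi}. Counting the members of a partition on which an additive set function
does not vanish is an idea we associate with the proof of Kwapie\'n's theorem;
see \cite[Chapter 8]{KPR}. The description of the continuous characters of
$C(M,\T)$ as finite integer combinations of points is contained in \cite{Pe}.
Tori of step functions appear in the uniqueness proof of \cite{So}, in the
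computation of one particular representation in \cite{MS}, and in the
classification of spherical functions of a wreath product in \cite{NN}. Our
treatment of multiplicities is a version of the classical Hahn--Hellinger
argument; see \cite[Chapter 1]{Na}. None of these results is assumed below.

\subsection*{Notation and conventions}
We put $\N=\{1,2,\dots\}$. Representations are unitary and strongly continuous,
and $\cong$ stands for unitary equivalence. Hilbert spaces are complex, with
inner products linear in the first variable. Unless it is called complex, a
measure is a finite non-negative Borel measure, possibly zero. We write
$\lambda\sim\lambda'$ for mutual absolute continuity, $\lambda\res B$ for the
restriction of $\lambda$ to $B$, and $\chi_B$ for the indicator function of $B$.

\section{Unitary representations of $L^0(\mu,\T)$}

Let $\mu$ be a probability measure on a standard Borel space $X$, and let $<_X$
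be any linear order on $X$ that is Borel as a subset of $X^2$. The orders
allowed in \cite{So} are of this kind, since each of them is open in the square
of a second countable topology consisting of Borel sets.

\subsection{Description of representations}\label{Su:des}

Denote by $S$ the set of tuples $\kappa=(k_1,\dots,k_r)$ of non-zero integers
with $r\geq 1$ and $k_1\leq\cdots\leq k_r$, and put $|\kappa|=r$. For such a
$\kappa$ and a measure $\lambda$ on $X^r$, consider the following conditions.
\begin{enumerate}
\item[(A1)] Each of the $r$ marginals of $\lambda$ is absolutely continuous with
respect to $\mu$.
\item[(A2)] If $i<j$, then $\lambda(\{x\colon x_i=x_j\})=0$.
\item[(A3)] If $i<j$ and $k_i=k_j$, then $\lambda(\{x\colon x_j<_X x_i\})=0$.
\end{enumerate}
When (A1) holds, letting $f$ act on $L^2(\lambda)$ as multiplication by
\begin{equation}\label{E:mult}
x\mapsto f(x_1)^{k_1}\cdots f(x_r)^{k_r}
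\end{equation}
defines a representation $\sigma(\kappa,\lambda)$ of $L^0(\mu,\T)$. Conditions
(A2) and (A3) together say that $\lambda$ is concentrated on the Borel set
\[
X_\kappa=\{x\in X^r\colon \text{for all } i<j,\ x_i\neq x_j
\text{ and } (k_i=k_j\Rightarrow x_i<_X x_j)\}.
\]

\subsection{Statement of the main result}

\begin{theorem}[Solecki {\cite[Theorem 2.1]{So}}]\label{T:L}
Suppose that $\phi$ is a representation of $L^0(\mu,\T)$ on a separable Hilbert
space $H$, and let $H_0$ be the orthogonal complement of the space of
$\phi$-fixed vectors.

\noindent {\em Existence}: There are measures $\lambda^j_\kappa$ on
$X^{|\kappa|}$, for $\kappa\in S$ and $j\in\N$, that satisfy {\rm (A1)--(A3)}
and
\begin{equation}
\lambda^1_\kappa\gg\lambda^2_\kappa\gg\lambda^3_\kappa\gg\cdots,\tag{A4}
\end{equation}
and for which
\begin{equation}\label{E:pres}
\phi\res H_0\cong\bigoplus_{\kappa\in S}\bigoplus_{j\in\N}
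\sigma(\kappa,\lambda^j_\kappa).
\end{equation}

\noindent {\em Uniqueness}: These requirements determine each
$\lambda^j_\kappa$ up to mutual absolute continuity.
\end{theorem}

\subsection{Background results}

Besides basic measure theory, we use the following textbook facts. The first is
uniqueness of Fourier coefficients together with the Herglotz--Bochner theorem
for a finite dimensional torus; see \cite[Chapter 1]{Ru}.

\begin{proposition}\label{P:four}
A complex measure $\rho$ on $\Z^d$ is determined by the function
\[
\T^d\ni z\mapsto\sum_{a\in\Z^d}\rho(\{a\})\,z_1^{a_1}\cdots z_d^{a_d}.
\]
Every continuous positive definite function on $\T^d$ with value $1$ at the
identity arises in this way from a probability measure.
\end{proposition}

The second is Kolmogorov's extension theorem in the discrete case.

\begin{proposition}\label{P:kol}
Let $\Omega_1\leftarrow\Omega_2\leftarrow\cdots$ be surjections between
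countable discrete spaces, and let $\rho_n$ be probability measures on
$\Omega_n$ such that $\rho_{n+1}$ projects to $\rho_n$. Then some probability
measure on $\varprojlim\Omega_n$ projects to $\rho_n$ for every $n$.
\end{proposition}

The third collects three facts about Borel sets; see
\cite[15.6, 14.12, 11.6]{Ke}.

\begin{proposition}\label{P:bor}
\begin{enumerate}
\item[(i)] The $\sigma$-algebra of a standard Borel space is generated by a
zero-dimensional compact metrizable topology.
\item[(ii)] A Borel bijection between standard Borel spaces has a Borel inverse.
\item[(iii)] If a class of real functions on a metrizable space contains the
continuous functions and is closed under pointwise limits of sequences, then it
contains the Borel functions.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{T:L}}\label{Su:proof}

Give $X$ a topology as in Proposition~\ref{P:bor}(i); it need not be related to
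$<_X$. Choose finite partitions $\cP_1,\cP_2,\dots$ of $X$ into non-empty clopen
sets, each refining the preceding one, with mesh tending to $0$ in a compatible
metric. Members of these partitions will be called {\em cells}. Let
\[
\Omega=\varprojlim\Z^{\cP_n}
\]
be the Polish space of integer-valued functions $\omega$ on cells that are
additive: for $P\in\cP_n$, the {\em mass} $\omega(P)$ is the sum of the masses
of the cells of $\cP_{n+1}$ contained in $P$.

Let $T_n$ be the torus of functions $X\to\T$ that are constant on each cell of
$\cP_n$. The group $T=\bigcup_nT_n$ is uniformly dense in $C(X,\T)$. For
$f\in T_n$ and $\omega\in\Omega$, put
\[
\widehat f(\omega)=\prod_{P\in\cP_n}f(P)^{\omega(P)}.
\]
By additivity of $\omega$, this does not depend on the choice of $n$.

\begin{lemma}\label{L:det}
A complex measure $\rho$ on $\Omega$ is determined by the integrals
$\int\widehat f\,d\rho$ with $f\in T$.
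\end{lemma}

\begin{proof}
By Proposition~\ref{P:four}, the integrals determine the projection of $\rho$ to
each $\Z^{\cP_n}$. So they determine $\rho$ on the algebra of cylinder sets,
which generates the Borel sets.
\end{proof}

Let $N_n(\omega)$ be the number of cells of $\cP_n$ with non-zero mass. Each
such cell contains a cell of $\cP_{n+1}$ with non-zero mass, so
$N_n\leq N_{n+1}$. Hence $N_n\to\infty$ pointwise outside the Borel set
\[
D=\{\omega\in\Omega\colon \sup\nolimits_nN_n(\omega)<\infty\}.
\]

\begin{lemma}\label{L:D}
The maps $X_\kappa\ni x\mapsto\sum_ik_i\delta_{x_i}$ combine into a Borel
isomorphism from the disjoint union of the sets $X_\kappa$, $\kappa\in S$, onto
$D\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $x\in X_\kappa$ and $\omega=\sum_ik_i\delta_{x_i}$. Then
$\omega(P)=\sum_ik_i\chi_P(x_i)$ is Borel in $x$, and
$N_n(\omega)=|\kappa|$ for large $n$, so $\omega\in D\setminus\{0\}$. For
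$y\in X$ and large $n$, the cell of $\cP_n$ containing $y$ has mass $k_i$ if
$y=x_i$, and mass $0$ if $y$ is none of the $x_i$. Thus $\omega$ determines the
set of pairs $(k_i,x_i)$. These pairs are listed in lexicographic order, so
$\omega$ determines $\kappa$ and $x$.

Conversely, let $\omega\in D\setminus\{0\}$. From some level on, $N_n(\omega)$
has a constant value $r\geq1$. From that level on, each cell of non-zero mass
contains exactly one such cell of the next level, necessarily of the same mass,
and cells of zero mass contain none. So the cells of non-zero mass form $r$
decreasing chains, with constant masses $k_1,\dots,k_r$. By compactness, the
chains shrink to distinct points $x_1,\dots,x_r$, and
$\omega=\sum_ik_i\delta_{x_i}$. Listing the pairs $(k_i,x_i)$ lexicographically
gives $\kappa\in S$ and $x\in X_\kappa$. Now apply
Proposition~\ref{P:bor}(ii).
\end{proof}

From now on, we identify $D$ with $\{0\}\sqcup\bigsqcup_\kappa X_\kappa$. For
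$f\in T$, the function $\widehat f$ equals $1$ at $0$ and is given by
\eqref{E:mult} on $X_\kappa$. We use these formulas to define $\widehat f$ on
$D$ for every Borel $f\colon X\to\T$. For any measure $\lambda$ on $D$, we let
$f$ act on $L^2(\lambda)$ as multiplication by $\widehat f$, and equivalences
between $L^2$ spaces will refer to this action. In particular,
\begin{equation}\label{E:RN}
L^2(\lambda)\cong L^2\bigl(\nu\res\{d\lambda/d\nu>0\}\bigr)
\quad\text{if }\lambda\ll\nu,
\end{equation}
by means of multiplication by $(d\lambda/d\nu)^{1/2}$.

\medskip

\noindent {\bf Proof of existence.}
For a Borel $f\colon X\to\T$, we write $\phi(f)$ for the value of $\phi$ at the
class of $f$. In Steps 1 and 2, $v\in H$ is a fixed unit vector.

\smallskip

{\em Step 1. There is a probability measure $\nu_v$ on $D$ such that, for all
$f\in T$,}
\begin{equation}\label{E:boch}
\langle\phi(f)v,v\rangle=\int\widehat f\,d\nu_v.
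\end{equation}

The left-hand side is a continuous positive definite function on each $T_n$, so
Proposition~\ref{P:four} represents it by a probability measure on $\Z^{\cP_n}$.
These measures are unique and $T_n\subseteq T_{n+1}$, so each of them projects
to the preceding one. Proposition~\ref{P:kol} gives a probability measure
$\nu_v$ on $\Omega$ satisfying \eqref{E:boch}. We must show that $\nu_v(D)=1$.

Let $\epsilon>0$. By continuity of $\phi$, there is $\eta\in(0,1)$ such that
$\operatorname{Re}\langle\phi(f)v,v\rangle\geq1-\epsilon$ for every $f\in T$
with values in the arc $\{e^{it}\colon|t|\leq\eta\}$. Let $s(k)$ be the mean of
$z^k$ over this arc. Then $s(0)=1$ and, for integers $k\neq0$,
\[
|s(k)|=\left|\frac{\sin k\eta}{k\eta}\right|\leq\frac{\sin\eta}{\eta}=:c<1.
\]
Average \eqref{E:boch} over $f\in T_n$, with the values $f(P)$, $P\in\cP_n$,
chosen independently and uniformly from the arc. Fubini's theorem gives
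\begin{equation}\label{E:key}
1-\epsilon\leq\int\prod_{P\in\cP_n}s(\omega(P))\,d\nu_v(\omega)
\leq\int c^{N_n(\omega)}\,d\nu_v(\omega).
\end{equation}
The constant $c$ does not depend on $n$. So the last integrand, which is at most
$1$, tends to $0$ outside $D$ as $n\to\infty$. Therefore
$\nu_v(D)\geq1-\epsilon$, and $\epsilon$ was arbitrary.

\smallskip

{\em Step 2. Formula \eqref{E:boch} holds for all Borel $f\colon X\to\T$, and
each $\nu_v\res X_\kappa$ satisfies {\rm (A1)}.}

If Borel functions $f_m$ converge pointwise to $f$, then $f_m\to f$ in measure
and $\widehat{f_m}\to\widehat f$ pointwise on $D$. By continuity of $\phi$ and
dominated convergence, \eqref{E:boch} passes to such limits. So it holds for all
continuous $f$ and then, by Proposition~\ref{P:bor}(iii), for all $f=e^{ig}$
with $g$ real and Borel. Every Borel $f\colon X\to\T$ has this form.

Now let $Z\subseteq X$ be Borel with $\mu(Z)=0$, and fix $z\in\T$ that is not a
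root of unity. For a cell $P$, let $f_P$ be equal to $z$ on $Z\cap P$ and to $1$
elsewhere. Since $\phi(f_P)$ is the identity, \eqref{E:boch} shows that
$\widehat{f_P}=1$ almost everywhere with respect to $\nu_v$. On the other hand,
if $x\in X_\kappa$ and $x_i\in Z$, then $\widehat{f_P}(x)=z^{k_i}\neq1$ for any
cell $P$ that contains $x_i$ and no other coordinate of $x$. There are countably
many cells, so $\nu_v(\{x\in X_\kappa\colon x_i\in Z\})=0$. This is (A1).

\smallskip

{\em Step 3. Construction of the measures $\lambda^j_\kappa$.}

For a unit vector $v\in H_0$, let $H_v\subseteq H_0$ be the closed span of its
orbit. By \eqref{E:boch} applied to $f\overline g$, we have
\[
\langle\phi(f)v,\phi(g)v\rangle=\int\widehat f\;\overline{\widehat g}\,d\nu_v.
\]
So $\phi(f)v\mapsto\widehat f$ extends to an intertwining linear isometry from
$H_v$ into $L^2(\nu_v)$. It is onto: if $h$ is orthogonal to its range, then the
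complex measure $\overline h\,d\nu_v$ vanishes by Lemma~\ref{L:det}. Also
$\nu_v(\{0\})=0$, since $\chi_{\{0\}}$ is a fixed vector of $L^2(\nu_v)$ and
$H_0$ has no non-zero fixed vectors.

Take a maximal family of pairwise orthogonal spaces $H_v$ in $H_0$. It is
countable by separability, and it spans $H_0$ because the orthogonal complement
of an invariant subspace is invariant. Thus
$H_0\cong\bigoplus_{i\in\N}L^2(\nu_i)$, where each $\nu_i$ is zero or one of the
measures $\nu_v$. Put
\[
\nu=\sum_i2^{-i}\nu_i\quad\text{and}\quad A_i=\{d\nu_i/d\nu>0\}.
\]
Let $B_j$ be the set of points lying in $A_i$ for at least $j$ indices $i$. Let
$A_{ij}$ be the set of points of $B_j$ for which $i$ is the $j$-th such index.
Then $A_i=\bigsqcup_jA_{ij}$ and $B_j=\bigsqcup_iA_{ij}$, so \eqref{E:RN} gives
\[
H_0\cong\bigoplus_iL^2(\nu\res A_i)\cong\bigoplus_{i,j}L^2(\nu\res A_{ij})
\cong\bigoplus_jL^2(\nu\res B_j).
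\]
Define $\lambda^j_\kappa=\nu\res(B_j\cap X_\kappa)$. As $\nu(\{0\})=0$,
splitting each $B_j$ along the sets $X_\kappa$ yields \eqref{E:pres}. Condition
(A1) holds by Step 2, conditions (A2) and (A3) by the definition of $X_\kappa$,
and (A4) because $B_1\supseteq B_2\supseteq\cdots$.

\medskip

\noindent {\bf Proof of uniqueness.}
Suppose that two families $\lambda^j_\kappa$ and $(\lambda')^j_\kappa$ satisfy
(A1)--(A4) and \eqref{E:pres}. By (A2) and (A3), we may regard
$\lambda^j_\kappa$ and $(\lambda')^j_\kappa$ as measures on $D$ concentrated on
$X_\kappa$. Let $\nu$ be a sum of all these measures, with positive weights
small enough to make it finite. Put
\[
B_j=\bigcup_\kappa\{x\in X_\kappa\colon(d\lambda^j_\kappa/d\nu)(x)>0\},
\]
and define $B'_j$ likewise. Then $\lambda^j_\kappa\sim\nu\res(B_j\cap X_\kappa)$
and $(\lambda')^j_\kappa\sim\nu\res(B'_j\cap X_\kappa)$, so it is enough to show
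that $B_j$ and $B'_j$ differ by a $\nu$-null set. By (A4), after removing null
sets, we may assume that both sequences of sets are decreasing.

By \eqref{E:pres} and \eqref{E:RN}, there is a unitary operator
\[
U\colon\bigoplus_jL^2(\nu\res B_j)\to\bigoplus_jL^2(\nu\res B'_j)
\]
that commutes with multiplication by $\widehat f$ for all $f\in T$. We view both
sums as subspaces of $L^2(\nu,\ell^2)$. Fix $j$. For $a\leq j$, let $e_a$ be the
function $\chi_{B_j}$ placed in the $a$-th summand of the domain of $U$, and let
$u_a=Ue_a$. For $a,b\leq j$ and $f\in T$, we have
$\langle\widehat fu_a,u_b\rangle=\langle\widehat fe_a,e_b\rangle$, that is,
\[
\int\widehat f(\omega)\,\langle u_a(\omega),u_b(\omega)\rangle\,d\nu(\omega)
=\int\widehat f(\omega)\,\langle e_a(\omega),e_b(\omega)\rangle\,d\nu(\omega).
\]
By Lemma~\ref{L:det},
$\langle u_a(\omega),u_b(\omega)\rangle=\langle e_a(\omega),e_b(\omega)\rangle$
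almost everywhere. Hence the $j$ vectors $u_1(\omega),\dots,u_j(\omega)$ are
orthonormal for almost every $\omega\in B_j$. For almost every
$\omega\notin B'_j$, however, they lie in the span of the first $j-1$ basis
vectors of $\ell^2$. So $\nu(B_j\setminus B'_j)=0$, and by symmetry
$\nu(B'_j\setminus B_j)=0$. \qed

\section{Unitary representations of $C(M,\T)$}

Let $M$ be a zero-dimensional compact metrizable space, with a linear order
$<_M$ that is Borel as a subset of $M^2$.

\subsection{Description of representations}

For $\kappa\in S$ and any measure $\lambda$ on $M^{|\kappa|}$, multiplication by
\eqref{E:mult} defines a representation $\sigma(\kappa,\lambda)$ of $C(M,\T)$ on
$L^2(\lambda)$. We read (A2), (A3), and (A4) with $M$ in place of $X$; in
\cite{So} they are then called (B1), (B2), and (B3).

\subsection{Statement of the theorem}

\begin{theorem}[Solecki {\cite[Theorem 3.1]{So}}]\label{T:C}
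Suppose that $\phi$ is a representation of $C(M,\T)$ on a separable Hilbert
space $H$, and let $H_0$ be the orthogonal complement of the space of
$\phi$-fixed vectors.

\noindent {\em Existence}: There are measures $\lambda^j_\kappa$ on
$M^{|\kappa|}$, for $\kappa\in S$ and $j\in\N$, that satisfy {\rm (A2)--(A4)}
and \eqref{E:pres}.

\noindent {\em Uniqueness}: These requirements determine each
$\lambda^j_\kappa$ up to mutual absolute continuity.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:C}}

Follow Subsection~\ref{Su:proof} with $X=M$, taken with its given topology.
Step~1 applies unchanged, since it uses only the continuity of $\phi$ on $T$
with respect to uniform convergence. In place of Step~2, note that $T$ is dense
in $C(M,\T)$ and that both sides of \eqref{E:boch} are continuous in
$f\in C(M,\T)$, the right-hand side by dominated convergence on $D$. So
\eqref{E:boch} holds on all of $C(M,\T)$. Step~3 and the proof of uniqueness now
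apply word for word, with the references to (A1) deleted. \qed

\end{document}
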